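\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}

\title{The sharp length bound for two intersecting simple closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ and $\beta$ be simple closed geodesics on an orientable hyperbolic surface which meet in $n\geq 1$ points. We prove that
\[
 \cosh\frac{\ell(\alpha)}{2}\,\cosh\frac{\ell(\beta)}{2}\;\geq\;\min_{x>0}\;\coth^2 x\,\cosh^2\frac{nx}{2}.
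\]
Equality holds for exactly one pair, which lies on a once-punctured torus, and every larger value occurs. In particular, we obtain the least possible length of the longer of the two geodesics for every $n$. This solves a problem of Gauglhofer and Parlier, who settled the cases $n\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}

All hyperbolic surfaces in this paper are connected, orientable and complete. Cusps and funnels are allowed, and the topological type is arbitrary. For a closed geodesic $\gamma$ of length $\ell(\gamma)$, we put
\[
 C(\gamma):=\cosh\frac{\ell(\gamma)}{2},
\]
which is half the absolute value of its trace. The number of intersection points of two distinct simple closed geodesics $\alpha$ and $\beta$ is denoted by $i(\alpha,\beta)$.

If $i(\alpha,\beta)\geq 1$, the collar lemma \cite{Keen,Buser} gives
\begin{equation}\label{eqn:collar}
 \sinh\frac{\ell(\alpha)}{2}\,\sinh\frac{\ell(\beta)}{2}\geq 1.
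\end{equation}
Like J\o rgensen's inequality \cite{Jorgensen}, this is a sharp constraint on traces that does not depend on the group. However, it takes no account of how often the two geodesics meet. Define
\[
 L_n:=\inf\bigl\{\max(\ell(\alpha),\ell(\beta)) \bigm| i(\alpha,\beta)=n\bigr\},
\]
where $\alpha$ and $\beta$ range over simple closed geodesics on all hyperbolic surfaces. Gauglhofer and Parlier \cite{GP} raised the following problem.

\begin{question}\label{q:GP}
What is $L_n$, and on which surface is it attained?
\end{question}

They proved that the infimum is attained, and they found
\[
 \cosh^2\frac{L_1}{2}=2,\qquad \cosh^2\frac{L_2}{2}=4,\qquad
 \cosh^2\frac{L_3}{2}=\frac12\Bigl(7+\frac{11}{3}\sqrt{\frac{11}{3}}\Bigr).
\]
In these three cases the extremal surface is a once-punctured torus. We know of no $n\geq4$ for which $L_n$ has been determined. Counting passages through a collar shows that two simple closed geodesics of length at most $L$ meet at most about $\frac14Le^{L/2}$ times, and we shall see that this is too large by a factor of order $L$. For the parallel problem about the self-intersections of one geodesic, see \cite{Basmajian,BPV,Shen}. For bounds on intersection numbers that depend on the systole of a compact surface, see \cite{Torkaman}.

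We answer Question~\ref{q:GP} for all $n$, by means of a stronger inequality. Put
\begin{equation}\label{eqn:cn}
 c_n:=\min_{x>0}\ \coth x\,\cosh\frac{nx}{2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be simple closed geodesics on a hyperbolic surface $X$ with $i(\alpha,\beta)=n\geq1$. Then
\[
 C(\alpha)\,C(\beta)\geq c_n^2 .
\]
Up to isometry, equality holds for exactly one $X$ with one pair $\{\alpha,\beta\}$. In that case $X$ is a once-punctured torus, $\ell(\alpha)=\ell(\beta)$, and $\beta$ is the image of $\alpha$ under $n$ Dehn twists about a curve meeting $\alpha$ once.
\end{theorem}

Let $\lambda:=\max_{y>0}\,y/\cosh y=0.66274\ldots$

\begin{corollary}\label{cor:main}
We have $L_n=2\arccosh c_n$ for every $n\geq1$. For any $L\geq L_n$, there are two simple closed geodesics of length exactly $L$ which meet in $n$ points. Moreover, any two distinct simple closed geodesics satisfy
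\[
 i(\alpha,\beta)<2\lambda\sqrt{C(\alpha)\,C(\beta)},
\]
and the constant $2\lambda$ is the best possible.
\end{corollary}

The plan of the proof comes from the work of Yamashita and Yamazaki \cite{YY} on J\o rgensen numbers. They evaluate an infimum over all generating pairs of a group by two devices. One is to control the traces of all primitive elements from the region where a Markoff map is smallest. The other is to deform the group monotonically to one with a cusp, where the required trace bound is available. We use the first device on once-punctured tori and the second on one-holed tori. A further step is needed for other surfaces: we find a one-holed torus containing $\alpha$, and apply the torus inequality to each arc in which $\beta$ crosses it.

Section 2 proves Theorem~\ref{thm:main} for two geodesics lying in a one-holed torus. Section 3 reduces the general case to that one. Section 4 describes the extremal tori and proves Corollary~\ref{cor:main}.

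\section{The proof for the case of a torus}

\subsection{The constants}

\begin{lemma}\label{lem:cn}
\begin{enumerate}
\item The minimum in \eqref{eqn:cn} is attained at a unique point $x_n$.
\item The sequence $c_n/n$ is strictly decreasing and tends to $1/(2\lambda)$.
\item We have
\[
\begin{aligned}
 c_n&\leq n &&(n\geq2), &\qquad c_n^2&\leq\tfrac{25}{32}n^2 &&(n\geq3),\\
 c_n&\leq\tfrac56 n &&(n\geq4), & c_n^2&<0.62\,n^2 &&(n\geq7).
\end{aligned}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithm of $\coth x\cosh(nx/2)$ is strictly convex and tends to infinity at both ends of $(0,\infty)$. This gives (1). The substitution $x=2y/n$ shows that
\[
 \frac{c_n}{n}=\min_{y>0}\frac{\cosh y}{n\tanh(2y/n)} .
\]
The denominator increases strictly to $2y$ as $n\to\infty$, which gives (2). By (2), it is enough to check (3) for $n=2,3,4,7$. Taking $e^x=1+\sqrt2,\ 2,\ \sqrt3,\ \sqrt2$ in turn, we get $c_2\leq2$, $c_3^2\leq225/32$, $c_4\leq10/3$ and $c_7^2<30.2$.
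\end{proof}

\subsection{The basic configuration}\label{subsec:basic}

By a \emph{one-holed torus} we mean a hyperbolic surface $T$ of genus one whose boundary $\partial T$ is a single closed geodesic or a single cusp. In the second case, $\ell(\partial T)=0$ and $T$ is a once-punctured torus. Set
\[
 S(u):=\begin{pmatrix}e^u&0\\0&e^{-u}\end{pmatrix},\qquad
 D(\kappa):=\begin{pmatrix}\cosh\kappa&\sinh\kappa\\ \sinh\kappa&\cosh\kappa\end{pmatrix}.
\]
These are translations by $2u$ and $2\kappa$ along two perpendicular lines.

Choose a simple closed geodesic $\delta$ in the interior of $T$, which we call the \emph{base}, and let $2x$ be its length. Cutting along $\delta$ gives a pair of pants. Let $2\kappa$ be the distance in it between the two copies of $\delta$. Then $\pi_1(T)$ is generated by
\begin{equation}\label{eqn:generators}
 \delta=S(x),\qquad \gamma=D(\kappa)S(u_0)
\end{equation}
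for some $u_0\in\Rset$. Since $\tr[\delta,\gamma]=2-4\sinh^2x\sinh^2\kappa$, we have
\begin{equation}\label{eqn:boundary}
 \sinh x\,\sinh\kappa=\cosh\frac{\ell(\partial T)}{4}.
\end{equation}
Conversely, any $u_0\in\Rset$ and $x,\kappa>0$ with $\sinh x\sinh\kappa\geq1$ define a one-holed torus. These are the Fenchel--Nielsen coordinates \cite{Buser}.

Simple closed geodesics in the interior of $T$ correspond to primitive homology classes $\pm(p[\delta]+m[\gamma])$, and their intersection numbers are the absolute values of determinants. Suppose that $\alpha$ has $m=i(\alpha,\delta)\geq1$. Then $\alpha$ is represented by a word
\[
 \gamma\delta^{k_1}\gamma\delta^{k_2}\cdots\gamma\delta^{k_m},\qquad k_1+\dots+k_m=p
\]
(see \cite{OZ}). Hence
\begin{equation}\label{eqn:Z}
 C(\alpha)=Z(u_0+k_1x,\dots,u_0+k_mx),
\end{equation}
where
\[
 Z(u_1,\dots,u_m):=\tfrac12\tr\bigl(D(\kappa)S(u_1)\cdots D(\kappa)S(u_m)\bigr).
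\]
We call the mean value $u(\alpha):=u_0+px/m$ the \emph{twist} of $\alpha$. If $\beta$ is another geodesic with $m'=i(\beta,\delta)\geq1$, then
\begin{equation}\label{eqn:twist}
 i(\alpha,\beta)=\frac{mm'}{x}\,|u(\alpha)-u(\beta)|.
\end{equation}

\begin{lemma}\label{lem:Z}
The function $Z$ is convex, even, and invariant under cyclic permutations of its variables. With $m=i(\alpha,\delta)\geq1$ and $u=u(\alpha)$, the following hold.
\begin{enumerate}
\item If $m=1$, then $C(\alpha)=\cosh\kappa\cosh u$.
\item If $m=2$, then $C(\alpha)\geq\cosh^2\kappa\cosh2u+\sinh^2\kappa\cosh x$.
\item For any $m$, we have $C(\alpha)\geq\cosh m\varphi$, where $\cosh\varphi=\cosh\kappa\cosh u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Z$ is a sum of exponentials of linear forms with positive coefficients, so it is convex. Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ fixes $D(\kappa)$ and sends $S(u)$ to $S(-u)$, so $Z$ is even. Cyclic invariance is clear, and so is (1). For (2), note that
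\[
 Z(u_1,u_2)=\cosh^2\kappa\cosh(u_1+u_2)+\sinh^2\kappa\cosh(u_1-u_2),
\]
and that $k_1-k_2$ is odd. For (3), averaging over cyclic permutations gives $C(\alpha)\geq Z(u,\dots,u)=\frac12\tr\bigl((D(\kappa)S(u))^m\bigr)$.
\end{proof}

\subsection{Markoff maps}

In this subsection, $T$ is a once-punctured torus. The function $\psi=2C$ on its simple closed geodesics is a Markoff map \cite{Bowditch}. That is, if $X$ and $Y$ meet once, and $U$ and $V$ are the two geodesics which meet each of them once, then
\begin{equation}\label{eqn:edge}
 \psi(U)+\psi(V)=\psi(X)\psi(Y),\qquad \psi(U)\psi(V)=\psi(X)^2+\psi(Y)^2 .
\end{equation}
By \eqref{eqn:boundary}, any base satisfies
\[
 \cosh\kappa=\coth x,\qquad \sinh\kappa=1/\sinh x .
\]

We call $\{\alpha,\beta\}$ a \emph{twist pair} if some simple closed geodesic meets each of them once. Let $n=i(\alpha,\beta)\geq 1$, and choose a basis of homology in which $\alpha=(1,0)$ and $\beta=(p,n)$. Then $\{\alpha,\beta\}$ is a twist pair exactly when $p\equiv\pm1\pmod n$. Since $p$ is prime to $n$, this always holds for $n=1,2,3,4,6$.

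\begin{lemma}\label{lem:twistpair}
Suppose that the base $\delta$ meets each of $\alpha$ and $\beta$ once, and that $i(\alpha,\beta)=n\geq 1$. Then $C(\alpha)C(\beta)\geq c_n^2$, with equality if and only if $x=x_n$ and $u(\alpha)=-u(\beta)$.
\end{lemma}

\begin{proof}
Put $u=u(\alpha)$ and $v=u(\beta)$. By \eqref{eqn:twist}, we have $|u-v|=nx$. By Lemma~\ref{lem:Z} (1),
\[
 C(\alpha)C(\beta)=\coth^2x\,\cosh u\cosh v=\coth^2x\Bigl(\cosh^2\frac{nx}{2}+\sinh^2\frac{u+v}{2}\Bigr).
\]
The claim follows from Lemma~\ref{lem:cn} (1).
\end{proof}

\begin{lemma}\label{lem:five}
If $i(\alpha,\beta)=5$ and $\{\alpha,\beta\}$ is not a twist pair, then $C(\alpha)C(\beta)>c_5^2$.
\end{lemma}

\begin{proof}
We can choose the basis so that $\alpha=(1,0)$ and $\beta=(-2,5)$. The classes $X=(1,-2)$ and $Y=(0,1)$ meet once, and $\alpha=X+2Y$, $\beta=Y-2X$. Let $s,t,z,z'$ be the values of $\psi$ at $X$, $Y$, $X+Y$, $X-Y$. By \eqref{eqn:edge},
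\[
 z+z'=st,\quad zz'=s^2+t^2,\quad s\,\psi(\alpha)=t^2+z^2,\quad t\,\psi(\beta)=s^2+z'^2 .
\]
The first two equations give $zz'\geq2st$ and $(st)^2\geq4zz'\geq8st$. Hence, by the Cauchy--Schwarz inequality,
\[
 \psi(\alpha)\psi(\beta)\geq\frac{(st+zz')^2}{st}\geq9st\geq72 .
\]
Thus $C(\alpha)C(\beta)\geq18>(25/6)^2\geq c_5^2$.
\end{proof}

For the remaining pairs, we work from the curve at which $\psi$ is smallest.

\begin{lemma}\label{lem:seven}
If $i(\alpha,\beta)=n\geq7$ and $\{\alpha,\beta\}$ is not a twist pair, then $C(\alpha)C(\beta)>c_n^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cn} (3), it suffices to show that $C(\alpha)C(\beta)>0.62\,n^2$. Take a shortest simple closed geodesic as the base $\delta$, and put $\Lambda=\coth x=\cosh\kappa$.

Some geodesic meeting $\delta$ once has twist at most $x/2$ in absolute value. Since it is not shorter than $\delta$, we have $\cosh x\leq\coth x\cosh(x/2)$, that is, $\sinh(x/2)\leq1/2$. Therefore
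\[
 \cosh x\leq\tfrac32,\qquad \Lambda^2\geq\tfrac95,\qquad \kappa>0.8 .
\]
We shall use the two estimates
\begin{equation}\label{eqn:Lambda}
 \Lambda^3x^2>2.11,\qquad \Lambda^4x^2>3 .
\end{equation}
For the first, $x<1$ gives $x\coth x\geq1+x^2/3-x^4/45\geq1+0.3x^2$, and the minimum of $(1+0.3x^2)^3/x$ is $1.2^3\sqrt{1.5}>2.11$. For the second, $x\coth^2x$ is decreasing on our range because $\sinh2x<4x$ there, and its value at the right end is $\frac95\arccosh\frac32=1.7323\ldots>\sqrt3$.

Next, let $\eta$ be a simple closed geodesic with $m=i(\eta,\delta)\geq1$, and put $u=|u(\eta)|$. We claim that
\begin{equation}\label{eqn:table}
 \frac{C(\eta)}{m^2}\geq
 \begin{cases}
 \frac12\Lambda e^{u} & (m=1),\\[2pt]
 \frac13\Lambda^2e^{u} & (m=2),\\[2pt]
 0.23\,\Lambda^3e^{u} & (m\geq3),
 \end{cases}
 \qquad
 \frac{C(\eta)}{m^2}\geq0.235\,\Lambda^2e^{3u/2}\quad(m\geq2).
\end{equation}
The case $m=1$ follows from Lemma~\ref{lem:Z} (1).

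Let $m=2$. Since $\sinh^2\kappa\cosh x=\Lambda^2/\cosh x$, Lemma~\ref{lem:Z} (2) gives
\[
 C(\eta)\geq\Lambda^2\bigl(\cosh2u+\tfrac23\bigr).
\]
With $z=e^u$, the inequality $\cosh2u+\frac23\geq\frac43e^u$ reads $3z^4-8z^3+4z^2+3\geq0$. It holds, because the minimum of the left side for $z\geq1$ is attained at $1+1/\sqrt3$ and is greater than $0.12$. Also, by the inequality of arithmetic and geometric means,
\[
 \cosh2u+\tfrac23\geq3\cdot\tfrac16e^{2u}+\tfrac23\geq4\cdot324^{-1/4}e^{3u/2}>0.94\,e^{3u/2}.
\]

Let $m\geq3$. In Lemma~\ref{lem:Z} (3) we have $\varphi\geq\kappa>0.8$, and $\cosh t/t^2$ is increasing for $t\geq2.4$. Using $3\leq\frac53\Lambda^2$, we obtain
\[
 \frac{C(\eta)}{m^2}\geq\frac{\cosh3\varphi}{9}
 =\frac{4\Lambda^3\cosh^3u-3\Lambda\cosh u}{9}
 \geq\frac{\Lambda^3}{9}\bigl(\cosh3u+\tfrac43\cosh u\bigr).
\]
With $w=e^{2u}$, the inequality $w^{-2}\geq\frac54w^{-1}-\frac{25}{64}$ gives
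\[
 e^{-u}\bigl(\cosh3u+\tfrac43\cosh u\bigr)=\frac w2+\frac1{2w^2}+\frac23+\frac2{3w}
 \geq\frac w2+\frac{31}{24w}+\frac23-\frac{25}{128}>2.07 .
\]
Also $\cosh3u+\frac43\cosh u\geq\frac12e^{3u}+\frac43>1.63\,e^{3u/2}$, and $\Lambda>1.34$. This proves \eqref{eqn:table}.

Now put $m=i(\alpha,\delta)$ and $m'=i(\beta,\delta)$. We may assume that $m\geq m'$. Since $\{\alpha,\beta\}$ is not a twist pair, $(m,m')\neq(1,1)$. If $m'\geq1$, then \eqref{eqn:twist} and the inequality $e^t\geq e^2t^2/4$ $(t\geq0)$ show that, for any $\theta>0$,
\begin{equation}\label{eqn:exp}
 m^2m'^2\,e^{\theta(|u(\alpha)|+|u(\beta)|)}\geq\frac{e^2\theta^2}{4}\,x^2n^2 .
\end{equation}

\noindent{\bf Case 1} $m'=0$. Then $\beta=\delta$ and $m=n$. By Lemma~\ref{lem:Z} (3), we have $C(\alpha)\geq\cosh(0.8n)>n^2$.

\noindent{\bf Case 2} $m'=1$ and $m=2$. By \eqref{eqn:Lambda}, \eqref{eqn:table}, and \eqref{eqn:exp} with $\theta=1$,
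\[
 C(\alpha)C(\beta)\geq\frac{e^2}{24}\,\Lambda^3x^2n^2>0.64\,n^2 .
\]

\noindent{\bf Case 3} $m'=1$ and $m\geq3$. In the same way,
\[
 C(\alpha)C(\beta)\geq\frac{0.23\,e^2}{8}\,\Lambda^4x^2n^2>0.63\,n^2 .
\]

\noindent{\bf Case 4} $m'\geq2$. Taking $\theta=3/2$, we get
\[
 C(\alpha)C(\beta)\geq0.235^2\cdot\frac{9e^2}{16}\,\Lambda^4x^2n^2>0.68\,n^2 .
\]
This covers all cases.
\end{proof}

The last three lemmas give the following.

\begin{proposition}\label{prop:cusped}
On a once-punctured torus, $i(\alpha,\beta)=n\geq1$ implies that $C(\alpha)C(\beta)\geq c_n^2$. Equality holds only for the twist pairs described in Lemma~\ref{lem:twistpair}.
\end{proposition}

\subsection{Closing the hole}

We now deform an arbitrary one-holed torus until its boundary becomes a cusp. It is important for Section 3 to know by how much $\alpha$ shrinks.

\begin{proposition}\label{prop:holed}
Let $\alpha$ and $\beta$ be simple closed geodesics in a one-holed torus $T$ with $i(\alpha,\beta)=n\geq1$. Let $2\kappa$ be the distance between the two copies of $\alpha$ in $T$ cut along $\alpha$. Then
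\[
 \coth\kappa\cdot C(\beta)\geq c_n^2 .
\]
In particular, if $\ell(\partial T)>0$, then $C(\alpha)C(\beta)>c_n^2$.
\end{proposition}

\begin{proof}
Take $\alpha$ as the base, so that $T$ has coordinates $(x,\kappa,u_0)$ with $\ell(\alpha)=2x$. By \eqref{eqn:boundary}, there is $t\in(0,1]$ with $\sinh(tx)\sinh\kappa=1$, and $t<1$ when $\ell(\partial T)>0$. The coordinates $(tx,\kappa,tu_0)$ define a once-punctured torus. Let $\alpha'$ and $\beta'$ be the geodesics on it that correspond to $\alpha$ and $\beta$. Then
\[
 C(\alpha')=\cosh(tx)=\coth\kappa .
\]
In formula \eqref{eqn:Z} for $\beta$, every variable has been multiplied by $t$. Since $Z$ is convex and even, it follows that $C(\beta')\leq C(\beta)$. Now apply Proposition~\ref{prop:cusped} to $\alpha'$ and $\beta'$. The last statement holds because $\coth\kappa<C(\alpha)$ when $t<1$.
\end{proof}

\begin{remark}
Deformations which shrink the boundary and shorten all closed geodesics are due to Thurston \cite{Thurston}; see also \cite{Parlier}. The convexity of $Z$ is an explicit form of the convexity of lengths along twists \cite{Kerckhoff}.
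\end{remark}

\section{The proof for the general case}

Throughout this section, $\alpha$ and $\beta$ are simple closed geodesics on a hyperbolic surface $X$ with $i(\alpha,\beta)=n\geq2$. We write
\[
 A=\frac{\ell(\alpha)}2,\qquad B=\frac{\ell(\beta)}2,\qquad \nu=\sqrt{\cosh A\cosh B},
\]
and we assume that
\begin{equation}\label{eqn:assume}
 A\leq B,\qquad \nu\leq c_n .
\end{equation}
In particular, $\nu\leq n$ by Lemma~\ref{lem:cn}. Our aim is to show that $\alpha$ and $\beta$ lie in a common one-holed torus.

\subsection{A torus containing the shorter geodesic}

We recall a standard computation.

\begin{lemma}\label{lem:arc}
Let $\sigma$ be a simple geodesic arc in a hyperbolic surface $Y$ with geodesic boundary, with distinct endpoints on the same closed boundary component $b$. Then
\[
 \sinh\frac{\ell(\sigma)}2\,\sinh\frac{\ell(b)}4\geq1 .
\]
If $Y$ is a one-holed torus and $\eta$ is the simple closed geodesic in its interior disjoint from $\sigma$, then the right side can be replaced by $C(\eta)$.
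\end{lemma}

\begin{proof}
A regular neighborhood of $b\cup\sigma$ determines a pair of pants bounded by $b$ and by two geodesics or cusps $b_1,b_2$, where we put $C(b_j)=1$ for a cusp. Let $2h\leq\ell(\sigma)$ be the length of the orthogeodesic homotopic to $\sigma$. It cuts each of the two right-angled hexagons of the pair of pants into two pentagons. The pentagon formula \cite[Chapter 2]{Buser} gives
\[
 \sinh h\sinh q_j=C(b_j)\quad(j=1,2),\qquad q_1+q_2=\ell(b)/2 .
\]
One of $q_1,q_2$ is at most $\ell(b)/4$, which proves the first claim. In a one-holed torus, $b_1=b_2=\eta$, and so $q_1=q_2=\ell(b)/4$.
\end{proof}

\begin{lemma}\label{lem:torus}
There is a one-holed torus $T\subset X$ containing $\alpha$ such that the distance $2\kappa$ between the two copies of $\alpha$ in $T$ cut along $\alpha$ satisfies $\kappa\leq B/n$.
\end{lemma}

\begin{proof}
The geodesic $\alpha$ cuts $\beta$ into $n$ arcs. Let $\sigma$ be a shortest one, so that $\ell(\sigma)\leq2B/n$. Suppose that $\sigma$ leaves $\alpha$ and returns to it on the same side. Applying Lemma~\ref{lem:arc} to $X$ cut along $\alpha$, we get $\sinh(B/n)\geq1/\sinh(A/2)$. Hence
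\[
 \frac Bn\geq\log\coth\frac A4>2e^{-A/2}>\sqrt{\frac2{\cosh A}} .
\]
Since $n\geq\nu$, this gives $B>\sqrt{2\cosh B}$, which is impossible.

Thus $\sigma$ joins the two sides of $\alpha$. A regular neighborhood of $\alpha\cup\sigma$ is then a torus with one hole. Let $T$ be the corresponding subsurface of $X$ bounded by a geodesic or a cusp. In $T$ cut along $\alpha$, the common perpendicular of the two copies of $\alpha$ is homotopic to $\sigma$. Therefore $2\kappa\leq\ell(\sigma)$.
\end{proof}

\subsection{Arcs crossing the torus}

We fix $T$ and $\kappa$ as in Lemma~\ref{lem:torus}. Put
\[
 K:=\cosh\frac{\ell(\partial T)}4=\sinh A\sinh\kappa,\qquad
 Q(y):=\coth\kappa\,(K\sinh y-\cosh y),
\]
where the second expression for $K$ is \eqref{eqn:boundary}.

Suppose that $\beta$ is not contained in $T$. Then $\partial T$ is a separating closed geodesic, and it cuts $\beta$ into arcs $\sigma_1,\tau_1,\dots,\sigma_r,\tau_r$, with $\sigma_j$ inside $T$ and $\tau_j$ outside. Let $n_j$ be the number of points of $\sigma_j\cap\alpha$, and put $2y_j=\ell(\sigma_j)+\ell(\tau_j)$. Then
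\begin{equation}\label{eqn:sums}
 n_1+\dots+n_r=n,\qquad y_1+\dots+y_r=B .
\end{equation}

\begin{lemma}\label{lem:each}
If $n_j\geq1$, then $c_{n_j}^2\leq Q(y_j)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the simple closed geodesic in the interior of $T$ disjoint from $\sigma_j$. The arc $\sigma_j$ has the same slope as $\eta$, and it forms no bigon with $\alpha$. Hence $i(\alpha,\eta)=n_j$, and Proposition~\ref{prop:holed} gives
\[
 c_{n_j}^2\leq\coth\kappa\cdot C(\eta).
\]
Put $s=\sinh(\ell(\partial T)/4)$, and define $\omega>0$ by $\sinh\omega=1/s$. Then $\cosh\omega=K/s$. Lemma~\ref{lem:arc}, applied outside $T$, shows that $\ell(\tau_j)\geq2\omega$. Applied inside $T$, it now gives
\[
 C(\eta)\leq s\sinh\frac{\ell(\sigma_j)}2\leq s\sinh(y_j-\omega)=K\sinh y_j-\cosh y_j .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Q}
For $0<y\leq B$, we have $Q(y)<\nu^2y^2/B^2$.
\end{lemma}

\begin{proof}
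From $\cosh B>e^B/2$ and $B^pe^{-qB}\leq(p/qe)^p$, we obtain
\begin{equation}\label{eqn:powers}
 \frac{B^2}{\cosh B}<1.09,\qquad \frac{B^3}{\cosh B}<2.69,\qquad \frac{B^5}{\cosh^2B}<2.64 .
\end{equation}
Also $\cosh B\leq\nu^2\leq n^2$. Hence $B/n<1.04$ if $n=2$, and $B/n<\log(2n^2)/n<1$ if $n\geq3$.

\noindent{\bf Case 1} $y\geq2$. Since $\kappa\leq B/n<1.04$, we have $\cosh\kappa-1\leq0.55\kappa^2$. Using $n\geq\nu$, we get
\[
 \sinh A\,(\cosh\kappa-1)\tanh\kappa\leq0.55\cosh A\,\frac{B^3}{\nu^3}
 \leq0.55\Bigl(\frac{B^2}{\cosh B}\Bigr)^{3/2}<1 .
\]
In other words, $\sinh A\cosh\kappa-\coth\kappa<\sinh A$. Therefore
\[
 Q(y)=\sinh A\cosh\kappa\sinh y-\coth\kappa\cosh y<\sinh A\sinh y .
\]
The function $\sinh y/y^2$ is increasing for $y\geq2$. Hence
\[
 Q(y)<\sinh A\sinh B\,\frac{y^2}{B^2}<\frac{\nu^2y^2}{B^2}.
\]

\noindent{\bf Case 2} $y<2$. We have
\[
 K\sinh y\leq K^2\sinh^2\frac y2+\cosh^2\frac y2\leq K^2\sinh^2\frac y2+\cosh y,
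\]
and $\sinh(y/2)\leq(y/2)\sinh1$. It follows that
\[
 Q(y)\leq\frac{\sinh^21}{8}\,\sinh^2A\,\sinh2\kappa\cdot y^2\leq0.173\,E\,\frac{\nu^2y^2}{B^2},
\]
where
\[
 E:=\sinh A\tanh A\cdot\frac{B^2}{\cosh B}\,\sinh\frac{2B}{n}.
\]
It is enough to show that $E<5.7$.

\noindent{\bf Case 2-1} $n=2$. Here $\cosh A\leq4/\cosh B$. By \eqref{eqn:powers},
\[
 E\leq B^2\cosh A\leq\frac{4B^2}{\cosh B}<4.4 .
\]

\noindent{\bf Case 2-2} $n\geq3$. By \eqref{eqn:assume}, we have $\cosh A\leq c_n$ and $\cosh A\leq c_n^2/\cosh B$. Together with Lemma~\ref{lem:cn} (3), these give two bounds:
\[
 \sinh A\tanh A\leq c_n-\frac1{c_n}\leq\frac{5n}6,\qquad
 \sinh A\tanh A\leq\frac{25\,n^2}{32\cosh B}.
\]
(For $n=3$, the first uses $c_3\leq\sqrt{225/32}<2.66$.) Since $2B/n<2$ and $\sinh t\leq t+0.204\,t^3$ for $0\leq t\leq2$, we have
\[
 \sinh\frac{2B}n\leq\frac{2B}n+\frac{1.632\,B^3}{n^3}.
\]
We use the first bound for the first term and the second bound for the second term. By \eqref{eqn:powers},
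\[
 E\leq\frac53\cdot\frac{B^3}{\cosh B}+\frac{1.275}{n}\cdot\frac{B^5}{\cosh^2B}<4.49+1.13<5.7 .\qedhere
\]
\end{proof}

\subsection{The inequality}

\begin{proposition}\label{prop:reduction}
Under the assumption \eqref{eqn:assume}, the geodesic $\beta$ is contained in $T$.
\end{proposition}

\begin{proof}
Suppose not. If $n_j\geq1$, then $n_j\leq n$, and Lemmas~\ref{lem:cn} (2), \ref{lem:each} and \ref{lem:Q} give
\[
 \frac{n_j}{n}\,c_n\leq c_{n_j}<\nu\,\frac{y_j}B\leq c_n\frac{y_j}B .
\]
Thus $n_j/n<y_j/B$. This inequality is trivial when $n_j=0$. Summing over $j$ contradicts \eqref{eqn:sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $i(\alpha,\beta)=n\geq1$ and $C(\alpha)C(\beta)\leq c_n^2$. We may assume that $\ell(\alpha)\leq\ell(\beta)$. The two geodesics lie in a one-holed torus $T\subset X$. For $n=1$ this is clear, and for $n\geq2$ it is Proposition~\ref{prop:reduction}. By Proposition~\ref{prop:holed}, $\partial T$ is a cusp, so that $X=T$ is a once-punctured torus. By Proposition~\ref{prop:cusped}, we have $C(\alpha)C(\beta)=c_n^2$, and there is a base $\delta$ meeting each of $\alpha$ and $\beta$ once, with $x=x_n$ and $u(\alpha)=-u(\beta)$.

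After interchanging $\alpha$ and $\beta$ if necessary, $u(\alpha)=-nx_n/2$. Take $\alpha$ as the generator $\gamma$ in \eqref{eqn:generators}. Then $u_0=-nx_n/2$ and $\beta=\gamma\delta^n$, so $X$, $\alpha$ and $\beta$ are determined. Conversely, this pair gives equality by Lemma~\ref{lem:twistpair}, and its two geodesics have the same length by Lemma~\ref{lem:Z} (1).
\end{proof}

\section{The extremal tori}

\subsection{Realization}

For $x>0$, let $X_{n,x}$ be the once-punctured torus whose group is generated by
\[
 \delta=\begin{pmatrix}e^x&0\\0&e^{-x}\end{pmatrix},\qquad
 \alpha=\frac1{\sinh x}\begin{pmatrix}\cosh x&1\\1&\cosh x\end{pmatrix}
 \begin{pmatrix}e^{-nx/2}&0\\0&e^{nx/2}\end{pmatrix},
\]
and put $\beta=\alpha\delta^n$. Then $i(\alpha,\beta)=n$ and
\begin{equation}\label{eqn:family}
 C(\alpha)=C(\beta)=\coth x\cosh\frac{nx}2 .
\end{equation}
The extremal surface of Theorem~\ref{thm:main} is $X_{n,x_n}$.

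\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, the larger of $C(\alpha)$ and $C(\beta)$ is at least $c_n$. As $x$ increases from $x_n$, the right side of \eqref{eqn:family} takes every value in $[c_n,\infty)$. This proves the first two statements. The last one follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:cn} (2), and the surfaces $X_{n,x_n}$ show that $2\lambda$ cannot be lowered.
\end{proof}

\subsection{Some values}

The number $x_n$ is the positive solution of
\[
 n\tanh\frac{nx}2\,\sinh2x=4 .
\]
This is an algebraic equation for $e^x$, so every $c_n$ is algebraic. For $n\leq3$, we recover the values of Gauglhofer and Parlier. For $n=4$, put $w=\sinh^2x$. We have to minimize $(1+w)(1+2w)^2/w$, and the minimum is at $w=(\sqrt5-1)/4$. Hence
\[
 \cosh^2\frac{L_4}2=\frac{11+5\sqrt5}{2},\qquad L_4\approx3.746 .
\]
By Lemma~\ref{lem:cn} (2),
\[
 L_n=2\log\frac n\lambda+o(1)\qquad(n\to\infty).
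\]

Theorem~\ref{thm:main} is sharp for two geodesics of equal length. It does not describe all possible pairs of unequal lengths, and we leave that open.

\begin{question}
Suppose that $i(\alpha,\beta)=n$ on some hyperbolic surface. Is there always a twist pair $\{\alpha',\beta'\}$ on a once-punctured torus with $i(\alpha',\beta')=n$, $\ell(\alpha')\leq\ell(\alpha)$ and $\ell(\beta')\leq\ell(\beta)$?
\end{question}

\end{document}
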